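\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}

\title{Short Proofs for Equitable Owen Set Imputations in\\ Max-Flow, MST and $b$-Matching Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gangam, Garg, Shahkar and Vazirani proved that the leximin and leximax imputations in the Owen sets of the max-flow, MST and $b$-matching games can be computed in polynomial time. We give a short, self-contained proof of this theorem that meets all of their running time bounds. Each Owen set is described by vertex potentials, and each algorithm records only values that the desired imputation is forced to take. The Picard--Queyranne structure, the ellipsoid method and the primal-dual procedure of the original proof are not needed. For the MST game, the running time becomes strongly polynomial.
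\end{abstract}

\section{Introduction}

When agents jointly own a network, its profit or cost has to be divided among them. A division in the \emph{core} is acceptable to every coalition, but it may treat individuals very unevenly. Vazirani \cite{Vaz} proposed selecting the \emph{leximin} or the \emph{leximax} core imputation, and computed both for the assignment game.

Gangam, Garg, Shahkar and Vazirani \cite{GGSV} took up this question for the max-flow, MST and $b$-matching games. They found the full core to be intractable and turned to the \emph{Owen set}, the part of the core that comes from optimal dual solutions. Their main theorem, which they state game by game, is the following. Throughout, $n$ and $m$ are the numbers of vertices and edges.

\begin{theorem}[\cite{GGSV}]\label{thm:main}
In each of the following games, the leximin and the leximax Owen set imputations are unique. They can be computed
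\begin{enumerate}
\item[(a)] combinatorially in $O(mn^2)$ time for the max-flow game;
\item[(b)] in polynomial time for the min-cost branching game, and hence for the MST game;
\item[(c)] combinatorially in $O(m^{2+o(1)})$ time for the bipartite $b$-matching game.
\end{enumerate}
\end{theorem}

We give a simpler proof of all three parts.

\medskip\noindent\textbf{Results and key ideas:}
\begin{enumerate}
\item For max-flow (Theorem~\ref{thm:flow}), we keep the plan of \cite{GGSV}, which is to fix potentials one path at a time. Their proof contracts the residual graph to an acyclic one and then verifies, in turn, that the potentials are monotone, dual optimal and leximin. Leximax is left to analogy. We contract nothing, and one lemma proves correctness for both objectives. The time bound comes from the observation that a path which takes $k$ Bellman--Ford rounds to find fixes at least $k/2$ vertices.

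\item For branchings (Theorem~\ref{thm:branch}), the proof in \cite{GGSV} dualizes a sequence of exponentially large LPs and applies the ellipsoid method with a separation oracle. We show that the Owen set is the projection of a system of polynomial size with coefficients $0,\pm1$. The standard leximin procedure then applies directly.

\item For $b$-matching (Theorem~\ref{thm:match}), the proof in \cite{GGSV} adapts the primal-dual algorithm of \cite{Vaz} and refers to that paper for the details. That algorithm classifies vertices and edges by strict complementarity, and it moves, merges and splits components of tight edges. We compute one distance matrix and then repeatedly take the smallest entry of a heap.
\end{enumerate}

The only outside tools are LP duality and classical results on flows, branchings, shortest paths and linear programming. The hardness results of \cite{GGSV} are separate from Theorem~\ref{thm:main} and are not revisited. Our branching algorithm still solves LPs, so it does not settle their question of finding a combinatorial one.

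\section{Related Works}

Core imputations were obtained from dual solutions by Shapley and Shubik \cite{SS} for assignment games, by Owen \cite{Owen} for linear production games, and by Kalai and Zemel \cite{KZ} for flow games. Tamir \cite{Tamir} used formulations of polynomial size to do the same for network design games, including the MST game. The system in Section~\ref{sec:branch} is essentially the dual of Wong's multicommodity flow formulation \cite{Wong}. Our contribution there is to check, by the usual level-set argument, that it yields exactly the Owen set of \cite{GGSV}.

Fixing forced coordinates by a sequence of LPs, as in Lemmas~\ref{lem:threshold} and~\ref{lem:lp}, is standard for the nucleolus \cite{MPS} and for lexicographic load problems \cite{NO}. A version also appears in \cite{GGSV}. Lemma~\ref{lem:extend} is the directed form of McShane's extension formula \cite{McShane}. We include the short proofs of all three.

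Fixing extremal paths was used earlier for lexicographically minimal Lipschitz extensions, by Lazarus et al.\ \cite{LLPSU} and by Kyng, Rao, Sachdeva and Spielman \cite{KRSS}. The latter give a randomized algorithm with expected time $\widetilde O(mn)$, and the directed version of their problem is closely related to our leximax flow problem. Our counting of Bellman--Ford rounds serves to obtain the deterministic bound in Theorem~\ref{thm:main}(a) for both objectives at once.

The heap of vertex pairs in Section~\ref{sec:match} is analogous to Stout's algorithm for strict $L_\infty$ isotonic regression \cite{Stout}. Vazirani \cite[Section 9]{Vaz} asks for a simpler combinatorial procedure for the leximin core imputation of the assignment game. The case $b\equiv1$ of Section~\ref{sec:match} provides one.

\section{Preliminaries}

Inputs are rational, and explicit time bounds count arithmetic operations and comparisons. Isolated vertices can be discarded, so we assume $n=O(m)$. An \emph{imputation} is a nonnegative vector, indexed by the set $N$ of agents, whose entries sum to the worth of the game.

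\begin{definition}
A point $x\in P\subseteq\mathbb R^N$ is \emph{leximin} in $P$ if the list of its entries in increasing order is lexicographically largest among the points of $P$. It is \emph{leximax} in $P$ if $-x$ is leximin in $-P$.
\end{definition}

Each Owen set below is a bounded linear image of a nonempty polyhedron, and is therefore a nonempty polytope. Since sorting is continuous, maximizing the sorted entries one after another shows that leximin and leximax points exist. We analyze each algorithm by choosing an \emph{arbitrary} such point and showing that the algorithm outputs it. This also proves uniqueness.

\begin{lemma}\label{lem:threshold}
Let $x^*$ be leximin in $P$, and let $x\in P$ agree with $x^*$ outside a set $A\subseteq N$. If $x_i\ge\alpha$ for all $i\in A$, then $x^*_i\ge\alpha$ for all $i\in A$. The same holds for leximax with both inequalities reversed.
\end{lemma}
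\begin{proof}
Suppose $\mu=\min_{i\in A}x^*_i<\alpha$. Every value below $\mu$ occurs equally often in $x$ and $x^*$, while $\mu$ occurs more often in $x^*$. So the sorted list of $x$ is lexicographically larger, a contradiction. Negation gives the leximax statement.
\end{proof}

\begin{definition}
Let $H$ be a digraph, possibly with parallel arcs, with arc lengths $\ell$. A \emph{potential} is a real vector $\pi$ on the vertices with $\pi_i-\pi_j\le\ell_{ij}$ for every arc $(i,j)$.
\end{definition}

A potential exists if and only if there is no negative cycle. On $n$ vertices and $O(m)$ arcs, the Bellman--Ford algorithm finds a potential or a negative cycle in $O(mn)$ time.

\begin{lemma}\label{lem:extend}
Suppose $H$ has no negative cycle, and let $D(i,j)\in\mathbb R\cup\{\infty\}$ be the distance from $i$ to $j$. Let $L,R$ be vertex sets and $g:L\cup R\to\mathbb R$. There is a potential with $\pi\ge g$ on $L$ and $\pi\le g$ on $R$ if and only if
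\[ g_i-g_j\le D(i,j)\qquad\text{for all } i\in L,\ j\in R. \]
\end{lemma}
\begin{proof}
For such a potential, $g_i-g_j\le\pi_i-\pi_j\le D(i,j)$. Conversely, let $h_j=g_j$ for $j\in R$, and let $h_j$ be a large number $M$ for $j\notin R$. Put $\pi_i=\min_j\,(D(i,j)+h_j)$. This is a potential by the triangle inequality, and the term $j=i$ gives $\pi\le h$. For $i\in L$, every term is at least $g_i$: by hypothesis if $j\in R$, and by the choice of $M$ otherwise.
\end{proof}

\section{Computing the leximin point of a polytope}

We use the theorem of Tardos \cite{Tardos}: a rational LP can be solved in polynomial time, with a number of arithmetic operations that is polynomial in the encoding length of its constraint matrix alone. For Theorem~\ref{thm:main}(b) as stated, any polynomial-time LP algorithm would do.

\begin{lemma}\label{lem:lp}
Let $P\subseteq\mathbb R^N$ be a nonempty polytope, given as a coordinate projection of $\{z\in\mathbb R^q: Bz\le d\}$, where $B$ has entries $0,\pm1$. The leximin and leximax points of $P$ can be computed in strongly polynomial time.
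\end{lemma}
\begin{proof}
By negation it suffices to treat a leximin point $x^*$. Let $A$ be the set of coordinates where $x^*$ is not yet known; initially $A=N$. One LP gives the largest $\alpha$ for which
\[ Q=\{x\in P:\ x_i=x^*_i \text{ for } i\notin A,\ \ x_i\ge\alpha\text{ for } i\in A\} \]
is nonempty. By Lemma~\ref{lem:threshold}, $x^*\in Q$. For each $i\in A$, maximize $x_i$ over $Q$. For some $i$ the maximum is $\alpha$, since otherwise the average of the maximizers would allow a larger $\alpha$. Then $x^*_i=\alpha$. Remove $i$ from $A$ and repeat until $A$ is empty.

This takes $O(|N|^2)$ LPs, all with $0,\pm1$ matrices. It remains to bound the size of the recorded values. Each $\alpha$ is a coordinate of a point of $P$, which bounds its magnitude. It is also the inner product of the current right-hand side with a basic dual solution. By Cramer's rule, recording it multiplies the common denominator of the right-hand side by at most $(q+1)!$. So all numbers have polynomial size.
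\end{proof}

\section{Max-flow game}

The agents are the edges of a digraph $G=(V,E)$ with capacities $c\ge0$, source $s$ and sink $t$. A coalition is worth the maximum flow that its edges can carry.

\subsection{Owen set for the max-flow game}

The Owen set consists of the vectors $(c_e\delta_e)_{e\in E}$, where $(\pi,\delta)$ is an optimal solution of the dual of the max-flow LP:
\[ \min\sum_e c_e\delta_e\quad\text{subject to}\quad \pi_s-\pi_t\ge1,\qquad \delta_e\ge\max\{0,\pi_i-\pi_j\}\ \text{ for } e=(i,j)\in E. \]
Adding a constant to $\pi$ changes nothing, so we normalize $\pi_t=0$ instead of requiring $\pi\ge0$.

Compute a maximum flow $f$, of value $F$, in $O(mn^2)$ time \cite{Dinic}. If $F=0$, all shares are zero, so assume $F>0$. For each edge $e=(i,j)$, the residual graph $G_f$ has the arc $(i,j)$ if $f_e<c_e$ and the arc $(j,i)$ if $f_e>0$. Define
\[ \Pi=\{\pi:\ \pi_s=1,\ \pi_t=0,\ \pi_i\le\pi_j\text{ for all arcs }(i,j)\text{ of }G_f\}, \]
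and put $p_e(\pi)=f_e(\pi_i-\pi_j)$ for $e=(i,j)\in E$.

\begin{lemma}\label{lem:flowowen}
The Owen set is $\{p(\pi):\pi\in\Pi\}$.
\end{lemma}
\begin{proof}
The dual optimum is $F$, and every feasible $(\pi,\delta)$ satisfies
\[ \sum_e c_e\delta_e\ \ge\ \sum_e f_e\delta_e\ \ge\ \sum_e p_e(\pi)\ =\ F\pi_s\ \ge\ F. \]
So it is optimal exactly when $\pi_s=1$, $\delta_e=0$ whenever $f_e<c_e$, and $\delta_e=\pi_i-\pi_j$ whenever $f_e>0$. These conditions imply $\pi\in\Pi$ and $c_e\delta_e=p_e(\pi)$. Conversely, every $\pi\in\Pi$ meets them with $\delta_e=\max\{0,\pi_i-\pi_j\}$.
\end{proof}

In particular, all shares lie in $[0,F]$. Call $e=(i,j)$ \emph{payable} if $f_e>0$ and $G_f$ has no path from $i$ to $j$. Any other edge has $p_e(\pi)\le0$, and hence share zero, throughout $\Pi$. The payable edges are found by $n$ graph searches.

\subsection{Computing the leximin and leximax Owen set imputations}

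Choose $\pi^*\in\Pi$ such that $p(\pi^*)$ is leximin or leximax, as desired. The algorithm keeps a set $K$ of vertices on which $\pi^*$ is known, starting from $K=\{s,t\}$. A payable edge is \emph{active} if it has an endpoint outside $K$.

A \emph{witness} for $\alpha\in[0,F]$ is a vector $\pi\in\Pi$ that agrees with $\pi^*$ on $K$ and pays every active edge at least $\alpha$ (for leximin) or at most $\alpha$ (for leximax). We call $\alpha$ \emph{feasible} if it has a witness. A witness pays each inactive edge the same as $\pi^*$ does, so Lemma~\ref{lem:threshold} shows that
\begin{equation}\label{eq:witness}
\pi^*\text{ is a witness for every feasible }\alpha.
\end{equation}

Build a digraph $H$ on $V$ with lengths $\ell$ as follows. Take the arcs of $G_f$ that have an endpoint outside $K$, with length $0$. For each active edge $e=(i,j)$, add
\[ \text{an arc $(j,i)$ of length $-1/f_e$ (leximin)},\qquad\text{or an arc $(i,j)$ of length $1/f_e$ (leximax)}. \]
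The witnesses for $\alpha$ are exactly the potentials for the lengths $\alpha\ell$ that agree with $\pi^*$ on $K$. Prescribing $\pi_a-\pi_t$ for $a\in K$ amounts to adding two arcs for each $a$. Hence Bellman--Ford decides whether $\alpha$ is feasible, and finds a witness if it is, in $O(mn)$ time.

The graph $H$ has no negative cycle. For leximax, no arc is negative. For leximin, every arc of $H$ is a copy of an arc of $G_f$. A cycle through a negative arc $(j,i)$ would thus give a path from $i$ to $j$ in $G_f$, although $(i,j)$ is payable.

Let $D_k(a,b)$ be the least length of a walk in $H$ from $a$ to $b$ with at most $k$ arcs, and let
\[ I_k=\{\alpha\in[0,F]:\ \pi^*_a-\pi^*_b\le\alpha D_k(a,b)\ \text{ for all } a,b\in K\text{ with }D_k(a,b)<\infty\}. \]
These are closed intervals with $[0,F]=I_0\supseteq I_1\supseteq\cdots$. By Lemma~\ref{lem:extend} with $L=R=K$, the interval $I_{n-1}$ is the set of feasible values. It is nonempty, as it contains $0$ for leximin and $F$ for leximax. Put $\alpha_k=\max I_k$ for leximin and $\alpha_k=\min I_k$ for leximax.

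\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm for the max-flow game.} Start with $K=\{s,t\}$ and repeat:
\begin{enumerate}
\item Build $H$. Compute $D_k$ and $\alpha_k$ for $k=0,1,2,\dots$, until $\alpha_k$ is feasible.
\item If $k=0$, output $p(\pi)$ for a witness $\pi$ of $\alpha_0$, and stop.
\item Choose $a,b\in K$ with $\pi^*_a-\pi^*_b=\alpha_kD_k(a,b)$ and $D_k(a,b)<D_{k-1}(a,b)$. Let $W$ be a walk attaining $D_k(a,b)$.
\item Read off $\pi^*$ along $W$ from $\pi^*_i-\pi^*_j=\alpha_k\ell_{ij}$, and add the vertices of $W$ to $K$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:path}
If Step 1 ends with $k=0$, the output is $p(\pi^*)$. Otherwise the pair in Step 3 exists, the equations in Step 4 hold, and $K$ gains at least $k/2$ vertices.
\end{lemma}
\begin{proof}
Step 1 ends because $\alpha_{n-1}$ is feasible. Suppose $k=0$. Since $\alpha_0$ is $F$ for leximin and $0$ for leximax, every witness pays each active edge exactly $\alpha_0$. So $p(\pi)=p(\pi^*)$ by \eqref{eq:witness}.

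Suppose $k\ge1$. As $\alpha_{k-1}$ is infeasible, it lies strictly beyond the endpoint $\alpha_k$ of $I_k$. So the inequality of some pair $a,b$ in the definition of $I_k$ is tight at $\alpha_k$ and fails at $\alpha_{k-1}$. Since $\alpha_{k-1}\in I_{k-1}$, this pair has $D_k(a,b)<D_{k-1}(a,b)$, as Step 3 requires.

By \eqref{eq:witness}, $\pi^*_i-\pi^*_j\le\alpha_k\ell_{ij}$ on every arc of $W$. The sum of these inequalities is an equality, so each one is an equality.

No walk from $a$ to $b$ with fewer than $k$ arcs is as short as $W$. As there is no negative cycle, $W$ is a simple path with exactly $k$ arcs. Each of them has an endpoint outside $K$, and each vertex meets at most two of them. Hence $W$ has at least $k/2$ vertices outside $K$.
\end{proof}

\begin{theorem}\label{thm:flow}
The leximin and leximax Owen set imputations of the max-flow game can be computed combinatorially in $O(mn^2)$ time.
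\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:path}. Each round of Step 1 takes $O(mn)$ time: one pass over the arcs for each source gives $D_k$ and its predecessor pointers from $D_{k-1}$, one scan of the pairs gives $\alpha_k$, and one feasibility test follows. By Lemma~\ref{lem:path}, the final values of $k$ sum to at most $2n$ over all iterations, and only the last iteration ends with $k=0$. So there are $O(n)$ rounds in total.
\end{proof}

Each new value of $\pi^*$ is an affine function of earlier values, with coefficients whose size is polynomial in the input. Thus each iteration adds only polynomially many bits to the numerators and to a common denominator, and the algorithm is strongly polynomial.

\section{MST Game and Min-cost Branching Game}\label{sec:branch}

Let $G=(V,E)$ be a digraph with costs $c\ge0$ and a root $r$ that every vertex can reach. The agents are $N=V\setminus\{r\}$. A coalition $S$ pays for a cheapest \emph{branching} on $S\cup\{r\}$, that is, a set of edges within $S\cup\{r\}$ through which every member of $S$ reaches $r$. Let $\opt$ be the cost for $S=N$. As in \cite{GGSV}, the MST game is handled by replacing each undirected edge with two opposite edges.

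\subsection{Owen set for the min-cost branching game}

An edge $(i,j)$ \emph{leaves} $S$ if $i\in S$ and $j\notin S$. The dual of the branching LP gives weights $y(S)\ge0$ to the nonempty sets $S\subseteq N$, so that the sets left by any edge $e$ have total weight at most $c_e$. The maximum total weight equals $\opt$, and this number can be computed in strongly polynomial time \cite{Edmonds,Fulkerson}.

The Owen set is obtained by taking an optimal $y$ and splitting each weight $y(S)$ among the members of $S$. Thus it consists of the imputations $p$ for which there are numbers $y(S,v)\ge0$, for $v\in S\subseteq N$, with
\begin{equation}\label{eq:split}
\sum_S y(S,v)=p_v\quad(v\in N),\qquad\quad \sum_{v}\ \sum_{S:\,e\text{ leaves }S}y(S,v)\le c_e\quad(e\in E).
\end{equation}
The next lemma splits the edge costs among the agents instead. Agent $v$ receives lengths $\ell^v$ and pays at most its distance to $r$ under these lengths.

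\begin{lemma}\label{lem:compact}
An imputation $p$ is in the Owen set if and only if there are vectors $\ell^v\in\mathbb R_{\ge0}^E$ and $\pi^v\in\mathbb R^V$, for $v\in N$, such that $\sum_v\ell^v\le c$ and, for every $v$,
\begin{equation}\label{eq:compact}
\pi^v_v=p_v,\qquad \pi^v_r=0,\qquad \pi^v_i-\pi^v_j\le\ell^v_e\ \text{ for all } e=(i,j)\in E.
\end{equation}
\end{lemma}
\begin{proof}
Given \eqref{eq:split}, put
\[ \pi^v_i=\sum_{S\ni i}y(S,v),\qquad \ell^v_e=\sum_{S:\,e\text{ leaves }S}y(S,v). \]
A set that contains $i$ either contains $j$ or is left by $e=(i,j)$. Hence $\pi^v_i\le\pi^v_j+\ell^v_e$. The other conditions are immediate.

Conversely, suppose the vectors are given. For $0\le\theta<p_v$, the set $S^v_\theta=\{i:\pi^v_i>\theta\}$ contains $v$ but not $r$. Let $y(S,v)$ be the measure of $\{\theta\in[0,p_v):S^v_\theta=S\}$, so that $\sum_Sy(S,v)=p_v$. The edge $e=(i,j)$ leaves $S^v_\theta$ only if $\pi^v_j\le\theta<\pi^v_i$, and these $\theta$ have measure at most $\ell^v_e$. Summing over $v$ gives \eqref{eq:split}.
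\end{proof}

\subsection{Computing the leximin and leximax Owen set imputations}

\begin{theorem}\label{thm:branch}
The leximin and leximax Owen set imputations of the min-cost branching game and of the MST game can be computed in strongly polynomial time.
\end{theorem}
\begin{proof}
The conditions of Lemma~\ref{lem:compact}, together with $p\ge0$ and $\sum_vp_v=\opt$, form a system with $O(mn)$ variables and constraints and with coefficients $0,\pm1$. Its projection onto $p$ is the Owen set. Apply Lemma~\ref{lem:lp}.
\end{proof}

\section{\texorpdfstring{$b$}{b}-Matching Game}\label{sec:match}

The agents are the vertices of a bipartite graph $G=(U,V,E)$ with edge weights $w\ge0$ and integer vertex capacities $b\ge0$. A $b$-matching is a multiset of edges that meets each vertex $q$ at most $b_q$ times. A coalition is worth the maximum weight of a $b$-matching among its members.

\subsection{Owen set for the \texorpdfstring{$b$}{b}-matching game}

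The Owen set consists of the vectors $(b_qy_q)_{q\in U\cup V}$, where $y$ is an optimal solution of the dual LP
\[ \min\sum_q b_qy_q\quad\text{subject to}\quad y\ge0,\qquad y_i+y_j\ge w_{ij}\ \text{ for }(i,j)\in E. \]
A vertex with $b_q=0$ has share zero, and $y_q$ can be raised at no cost. We delete such vertices and assume $b>0$.

First compute an optimal primal solution $x$. This is an uncapacitated min-cost flow problem. Each $i\in U$ supplies $b_i$, each $j\in V$ demands $b_j$, and a new vertex $o$ balances the totals. Each edge gives an arc $(i,j)$ of cost $-w_{ij}$, and there are arcs $(i,o)$ and $(o,j)$ of cost zero. Orlin's combinatorial algorithm solves uncapacitated min-cost flow in $O(n\log n\,(m+n\log n))$ time \cite{Orlin}.

Call $q$ \emph{unsaturated} if $x$ meets it fewer than $b_q$ times. Substitute $\pi_o=0$, $\pi_i=y_i$ for $i\in U$, and $\pi_j=-y_j$ for $j\in V$. Dual feasibility and complementary slackness become the left and right columns of
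\begin{align*}
\pi_j-\pi_i&\le-w_{ij} &&\text{for }(i,j)\in E, & \pi_i-\pi_j&\le w_{ij} &&\text{if }x_{ij}>0,\\
\pi_o-\pi_i&\le0 &&\text{for }i\in U, & \pi_i-\pi_o&\le0 &&\text{if $i$ is unsaturated},\\
\pi_j-\pi_o&\le0 &&\text{for }j\in V, & \pi_o-\pi_j&\le0 &&\text{if $j$ is unsaturated}.
\end{align*}
So the optimal dual solutions correspond to the potentials with $\pi_o=0$ in a digraph $H$ with $O(m)$ arcs. Since an optimal dual solution exists, $H$ has no negative cycle. Johnson's algorithm \cite{Johnson} therefore computes all its distances $D(i,j)$ in $O(mn\log n)$ time.

\subsection{Computing the leximin and leximax Owen set imputations}

For leximin, put $\sigma_q=b_q$ on $U$ and $\sigma_q=-b_q$ on $V$, so that the share of $q$ is $\sigma_q\pi_q$. For leximax, negate every $\sigma_q$. In both cases we seek a potential $\pi^*$ with $\pi^*_o=0$ for which $(\sigma_q\pi^*_q)_{q\in U\cup V}$ is leximin. Choose any such $\pi^*$.

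Again $K$ is the set on which $\pi^*$ is known, starting from $K=\{o\}$. Define
\[ L=K\cup\{q:\sigma_q>0\},\qquad R=K\cup\{q:\sigma_q<0\},\qquad
g_q(\alpha)=\begin{cases}\pi^*_q& q\in K,\\ \alpha/\sigma_q& q\notin K.\end{cases} \]
A pair $(i,j)\in L\times R$ is \emph{open} if $i\notin K$ or $j\notin K$. For an open pair, $g_i(\alpha)-g_j(\alpha)$ is an affine function of $\alpha$ with positive slope. The \emph{deadline} of the pair is the value of $\alpha$ at which this function equals $D(i,j)$, or $\infty$ if $D(i,j)=\infty$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm for the $b$-matching game.} While some vertex is outside $K$:
\begin{enumerate}
\item Choose an open pair $(i,j)$ with the smallest deadline $\alpha$.
\item Record $\pi^*_i=g_i(\alpha)$ and $\pi^*_j=g_j(\alpha)$, and add $i$ and $j$ to $K$.
\end{enumerate}
Output the shares $b_q|\pi^*_q|$.
\end{minipage}}
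\end{center}

\begin{lemma}\label{lem:pair}
In every iteration the smallest deadline is finite, and the recorded values are correct.
\end{lemma}
\begin{proof}
Call a real number $\beta$ feasible if some potential agrees with $\pi^*$ on $K$ and has $\sigma_q\pi_q\ge\beta$ for all $q\notin K$. These conditions say that $\pi\ge g(\beta)$ on $L$ and $\pi\le g(\beta)$ on $R$. Pairs inside $K$ satisfy the inequality of Lemma~\ref{lem:extend}, because $\pi^*$ is a potential. By that lemma, $\beta$ is feasible if and only if it exceeds no deadline.

The Owen set is bounded, so large $\beta$ are infeasible. Hence the smallest deadline $\alpha$ is finite, and it is feasible. By Lemma~\ref{lem:threshold}, $\pi^*_i\ge g_i(\alpha)$ and $\pi^*_j\le g_j(\alpha)$. On the other hand,
\[ \pi^*_i-\pi^*_j\ \le\ D(i,j)\ =\ g_i(\alpha)-g_j(\alpha). \]
So both inequalities are equalities.
\end{proof}

\begin{theorem}\label{thm:match}
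The leximin and leximax Owen set imputations of the $b$-matching game can be computed combinatorially in $O(n\log n\,(m+n\log n))$ time, which is $O(m^{2+o(1)})$.
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:pair}. Keep the deadlines of the $O(n^2)$ open pairs in a binary heap. When a vertex enters $K$, only the $O(n)$ pairs containing it are inserted, deleted or changed. Every iteration enlarges $K$, so the loop takes $O(n^2\log n)$ time. The computations of $x$ and $D$ are also within the stated bound. The numbers have polynomial size for the reason given after Theorem~\ref{thm:flow}.
\end{proof}

Theorems~\ref{thm:flow}, \ref{thm:branch} and~\ref{thm:match} together prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small

\bibitem{Dinic} E.~A. Dinic. Algorithm for solution of a problem of maximum flow in a network with power estimation. \emph{Soviet Math. Dokl.} 11:1277--1280, 1970.

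\bibitem{Edmonds} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards} 71B:233--240, 1967.

\bibitem{Fulkerson} D.~R. Fulkerson. Packing rooted directed cuts in a weighted directed graph. \emph{Math. Programming} 6:1--13, 1974.

\bibitem{GGSV} R.~R. Gangam, N.~Garg, P.~Shahkar and V.~V. Vazirani. Equitable core imputations for max-flow, MST and $b$-matching games. arXiv:2403.06037, 2024.

\bibitem{Johnson} D.~B. Johnson. Efficient algorithms for shortest paths in sparse networks. \emph{J. ACM} 24:1--13, 1977.

\bibitem{KZ} E.~Kalai and E.~Zemel. Totally balanced games and games of flow. \emph{Math. Oper. Res.} 7:476--478, 1982.

\bibitem{KRSS} R.~Kyng, A.~Rao, S.~Sachdeva and D.~A. Spielman. Algorithms for Lipschitz learning on graphs. \emph{COLT}, 2015. arXiv:1505.00290.

\bibitem{LLPSU} A.~J. Lazarus, D.~E. Loeb, J.~G. Propp, W.~R. Stromquist and D.~H. Ullman. Combinatorial games under auction play. \emph{Games Econom. Behav.} 27:229--264, 1999.

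\bibitem{MPS} M.~Maschler, B.~Peleg and L.~S. Shapley. Geometric properties of the kernel, nucleolus, and related solution concepts. \emph{Math. Oper. Res.} 4:303--338, 1979.

\bibitem{McShane} E.~J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40:837--842, 1934.

\bibitem{NO} D.~Nace and J.~B. Orlin. Lexicographically minimum and maximum load linear programming problems. \emph{Oper. Res.} 55:182--187, 2007.

\bibitem{Orlin} J.~B. Orlin. A faster strongly polynomial minimum cost flow algorithm. \emph{Oper. Res.} 41:338--350, 1993.

\bibitem{Owen} G.~Owen. On the core of linear production games. \emph{Math. Programming} 9:358--370, 1975.

\bibitem{SS} L.~S. Shapley and M.~Shubik. The assignment game I: The core. \emph{Internat. J. Game Theory} 1:111--130, 1971.

\bibitem{Stout} Q.~F. Stout. Strict $L_\infty$ isotonic regression. \emph{J. Optim. Theory Appl.} 152:121--135, 2012.

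\bibitem{Tamir} A.~Tamir. On the core of network synthesis games. \emph{Math. Programming} 50:123--135, 1991.

\bibitem{Tardos} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Oper. Res.} 34:250--256, 1986.

\bibitem{Vaz} V.~V. Vazirani. Fair core imputations for the assignment game: New solution concepts and efficient algorithms. arXiv:2402.11437, 2024.

\bibitem{Wong} R.~T. Wong. A dual ascent approach for Steiner tree problems on a directed graph. \emph{Math. Programming} 28:271--287, 1984.

\end{thebibliography}
\end{document}
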